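# The weak recovery threshold for correlated stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two graphs are subsampled from one stochastic block model, and the second is anonymized. Rácz and Sridhar asked when the communities can then be estimated better than by guessing. We show that the answer is governed by the 2-core of the intersection graph. For every diverging subpolynomial degree and every correlation, we find the sharp threshold and the optimal mean squared error. At bounded degree, the same formula always suffices for recovery. It is exact when the intersection graph has no giant component, and exact up to a factor $1-d^{-1/5}$ at large mean degree $d$.

## 1. Introduction

### 1.1 The problem

Let $\sigma$ be uniform on $\{\pm1\}^n$. Given $\sigma$, a parent graph contains each pair $uv$ independently with probability $d(1+\theta\sigma_u\sigma_v)/(sn)$. The parameters $d>0$, $|\theta|<1$ and $0<s\le1$ are known. Form $G_1$ and $G_2'$ by keeping each parent edge with probability $s$, independently for the two graphs. We observe $G_1$ and $G_2=\pi(G_2')$, where $\pi$ is an unknown uniform permutation. Each graph has mean degree $d$, and $G_1\cap G_2'$ has mean degree
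$$c=ds.$$

*Weak recovery is possible* if some estimator $\hat\sigma(G_1,G_2)\in\{\pm1\}^n$ has $|\hat\sigma\cdot\sigma|\ge\delta n$ with high probability (whp), for a fixed $\delta>0$. It is *impossible* if $\hat\sigma\cdot\sigma/n\to0$ in probability for every estimator.

### 1.2 Previous results

Rácz and Sridhar [1] studied exact recovery at logarithmic degree. They posed weak recovery as an open problem, noting that exact matching is unavailable there. The exact recovery threshold was then found by Gaudio, Rácz and Sridhar [2], and for more graphs by Rácz and Zhang [3].

For weak recovery, the best bounds we know come from the single-graph Kesten–Stigum threshold [4, 5, 6]:

* It is possible if $d\theta^2>1$, using $G_1$ alone.
* It is impossible if $(2-s)d\theta^2\le1$, because the pair can be simulated from the union $G_1\cup G_2'$, a block model of mean degree $(2-s)d$ [1].

Sharp results for several layers, such as [7, 8], assume that the alignment is known.

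For alignment itself, a positive fraction of the vertices can be matched when $c>1$ but not when $c<1$ [9, 10, 11, 12]. Du [11] and Vassaux [12] show that the 2-core of the intersection graph can essentially be matched and that its small components cannot. Both leave open the trees hanging from the 2-core, which contain a positive fraction of the vertices.

### 1.3 New results

Let $g$ be the largest solution of $g=1-e^{-cg}$, and put
$$\kappa(c)=\mathbb P(\mathrm{Poisson}(cg)\ge2),\qquad \kappa(\infty)=1.$$
Thus $g$ and $\kappa$ are the fractions of vertices in the giant component and in the 2-core of $G(n,c/n)$. Both vanish exactly when $c\le1$. Define
$$\boxed{\ \Lambda=d\theta^2\bigl(1+(1-s)\,\kappa(ds)\bigr)\ }$$
and $\varphi(r)=\mathbb E\tanh(r+\sqrt r\,Z)$, where $Z$ is standard normal.

**Theorem 1 (diverging degree).** Suppose that $d\to\infty$, $d=n^{o(1)}$, $d\theta^2\to\lambda\in(0,\infty)$, $s\to s_0\in[0,1]$ and $c\to c_0\in[0,\infty]$. Weak recovery is possible if $\lim\Lambda>1$ and impossible if $\lim\Lambda\le1$. Moreover,
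$$\mathbb E\bigl(\sigma_1\sigma_2-\mathbb E[\sigma_1\sigma_2\mid G_1,G_2]\bigr)^2\to1-q^2,$$
where, with $\kappa=\kappa(c_0)$, $q$ is the largest solution of
$$q=\kappa\,\varphi((2-s_0)\lambda q)+(1-\kappa)\,\varphi(\lambda q).\tag{1}$$

**Theorem 2 (bounded degree).** There is an absolute constant $d_0$ such that, for all fixed $d,\theta,s$:

* (a) If $\Lambda>1$, weak recovery is possible.
* (b) If $ds\le1$ and $\Lambda\le1$, it is impossible.
* (c) If $d\ge d_0$ and $\Lambda\le1-d^{-1/5}$, it is impossible.

In particular, for fixed $d$ and $s<1$, **the second graph lowers the weak recovery threshold if and only if $ds>1$**.

As an example, take $d\to\infty$ and $c=2$. The threshold is $d\theta^2\approx0.679$. It would be $1$ with one graph, and $1/2$ with $\pi$ known.

We also settle the question about the hanging trees when the degree diverges.

**Theorem 3 (alignment).** Let $\theta=0$, $d\to\infty$, $d=n^{o(1)}$ and $c\to c_0<\infty$. The largest expected fraction of vertices that an estimator of $\pi$ matches correctly tends to $\kappa(c_0)$.

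The previous bounds were $\kappa(c_0)$ and $g(c_0)$ [11].

**What is not proved.** At fixed $d$ with $ds>1$ and $s<1$, we do not determine the exact threshold. Some error term in (c) is necessary, as we show at the end of Section 7.

Our estimators are not efficient. Chen, Ding, Gong and Li [13] give low-degree evidence that even detection is computationally hard when $d\theta^2<1$ and $s^2$ is below Otter's constant $0.338\ldots$. Theorem 2(a) gives recovery in part of that region, so it indicates a statistical–computational gap with only two symmetric communities.

**Idea.** The 2-core can be matched (Section 3), and information about $\sigma$ crosses between the graphs there. Off the core, the edges private to one graph provide many decoys. We quantify this by showing that two posterior samples of $\pi$ differ by a permutation with few cycles off the core (Section 4). That cycle count controls the dependence between the two graphs' labels.

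## 2. Preliminaries

Asymptotic statements about random variables hold in probability.

**Shared and private edges.** A graph has *rates* $a_\pm$ if, given $\sigma$, its edges are independent with probabilities $1-\exp(-a_{\sigma_u\sigma_v}/n)$. Rates add under independent unions. A graph with two equal rates is independent of $\sigma$.

With $x=d(1+\theta\sigma_u\sigma_v)/n\le s$, let $H,P_1,P_2$ be independent given $\sigma$, with respective edge probabilities
$$\frac{sx-x^2}{1-(2-s)x}\ \ (\le sx),\qquad \frac{(1-s)x}{1-x},\qquad\frac{(1-s)x}{1-x}.$$
A pair is absent from $H\cup P_i$ with probability $1-x$, and from $H\cup P_1\cup P_2$ with probability $1-(2-s)x$. So we may take
$$G_1=H\cup P_1,\qquad G_2=\pi(H\cup P_2).$$
Up to $O(d^2/n)$, the rates of $H$ are $c(1\pm\theta)$ and those of $P_i$ are $(d-c)(1\pm\theta)$.

**The core.** Let $C$ be the vertex set of the 2-core of $H$. Reversing the order in which vertices of degree at most one are stripped gives the following.

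> **(P)** The vertices outside $C$ can be ordered so that each has at most one $H$-neighbour among $C$ and the earlier vertices. We call this neighbour its *parent*.

Suppose $c\to c_0<\infty$ and $\theta\to\theta_0\in(-1,1)$. Then $(H,\sigma)$ converges locally in probability to the Poisson$(c_0)$ Galton–Watson tree, with labels broadcast with correlation $\theta_0$. Riordan's theorem on cores of inhomogeneous random graphs [14] gives $|C|/n\to\kappa(c_0)$.

Hence local convergence also holds with $C$ marked, the limiting mark being "lies on a doubly infinite $H$-path". Indeed, every core vertex starts two nonbacktracking walks of length $r$ with different first edges. This is a local property, and its limiting frequency decreases to $\kappa(c_0)$ as $r\to\infty$.

**Replicas.** For a hidden variable $X$ and an observation $Y$, a *replica* $X'$ is a fresh sample from the law of $X$ given $Y$. For $R=\sigma\cdot\sigma'/n$,
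$$\mathbb ER^2=n^{-2}\,\mathbb E\bigl\|\mathbb E[\sigma\sigma^\top\mid Y]\bigr\|_F^2,\qquad \mathbb E(\hat\sigma\cdot\sigma/n)^2\le(\mathbb ER^2)^{1/2}.\tag{2}$$
The inequality is Cauchy–Schwarz and holds for every estimator. Revealing more information can only increase $\mathbb ER^2$.

The next two lemmas are forms of the planting trick; compare [15].

**Lemma 4.** Suppose that $X\sim\nu$ and that, given $X=x$, the observation has density $L_x$ with respect to a probability measure $\mathbb Q$. For $f\ge0$,
$$\bigl(\mathbb Ef(X,X')\bigr)^2\le\iint f(x,x')^2\,\mathbb E_{\mathbb Q}[L_xL_{x'}]\,d\nu(x)\,d\nu(x').$$

*Proof.* Let $L=\int L_x\,d\nu$, and let $\langle\cdot\rangle$ average over two posterior samples. Then $\mathbb Ef=\mathbb E_{\mathbb Q}[L\langle f\rangle]$. Its square is at most $\mathbb E_{\mathbb Q}[L^2\langle f^2\rangle]$, which is the right side. ∎

**Lemma 5.** Let $\mathbb P,\mathbb Q$ be laws of $(X,Y)$ with $\mathrm{KL}(\mathbb P\|\mathbb Q)=o(n)$. Under each law, let $X'$ be a replica for that law. If an event $\mathcal A$ concerning $(X,X',Y)$ has $\mathbb Q(\mathcal A)\le e^{-\gamma n}$ for a fixed $\gamma>0$, then $\mathbb P(\mathcal A)\to0$.

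*Proof.* Let $r=d\mathbb P/d\mathbb Q$. Since $\mathbb E_{\mathbb P}(\log r)_+\le \mathrm{KL}+1$, we have $\mathbb P(r>e^{\gamma n/4})\to0$. Put $\tilde r=r\mathbf 1\{r\le e^{\gamma n/4}\}$ and $w=\langle\tilde r(X,Y)\tilde r(X',Y)\mathbf 1_{\mathcal A}\rangle$, using $\mathbb Q$-posterior averages. As $w\le\langle r\rangle^2$,
$$\mathbb P(\mathcal A)\le o(1)+\mathbb E_{\mathbb Q}\frac{w}{\langle r\rangle}\le o(1)+\mathbb E_{\mathbb Q}\sqrt w\le o(1)+e^{-\gamma n/4}.\qquad∎$$

Finally, consider a graph with edge probabilities $p(1+\vartheta\sigma_u\sigma_v)$. Its likelihoods with respect to $G(n,p)$ satisfy
$$\mathbb E[L_\sigma L_{\sigma'}]=\prod_{u<v}\Bigl(1+\frac{\bar\lambda}{n}\sigma_u\sigma_v\sigma'_u\sigma'_v\Bigr)\le\exp\frac{\bar\lambda(\sigma\cdot\sigma')^2}{2n},\qquad\bar\lambda=\frac{np\vartheta^2}{1-p}.\tag{3}$$

## 3. The core can be matched

We need a quantitative form of the positive results of [11, 12] that also identifies the matched set. The proof uses the orbit decomposition familiar from [1, 10].

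**Proposition 6.** Let $d=n^{o(1)}$, $c\to c_0\in[0,\infty]$ and $\theta\to\theta_0\in(-1,1)$. From $(G_1,G_2)$ one can compute an injection $\hat\pi:\hat C\to[n]$ such that
$$|\hat C\,\triangle\, C|=o(n),\qquad\#\{v\in\hat C:\hat\pi(v)\ne\pi(v)\}=o\bigl(n/(d+\log n)\bigr).$$

*Proof.* Fix $\varepsilon\in(0,1/2)$ and put $\gamma=\varepsilon/8$. A *common edge* of a partial injection is an edge of $G_1$ that it maps to an edge of $G_2$. Call the injection *dense* if every subset $W$ of its domain meets at least $(1+\varepsilon)|W|$ common edges. Let $\hat\pi$ be a dense injection with largest domain.

*Step 1: whp every dense injection makes fewer than $n^{1-\gamma}$ errors.*

Relabel so that $\pi$ is the identity. Couple so that $G_1\cup G_2\subseteq G\sim G(n,p)$, where $p=4d/n$.

Fix a candidate error set $W$ of size $w\ge n^{1-\gamma}$ and an injection $\mu:W\to[n]$ without fixed points. Extend $\mu$ by the identity outside $W\cup\mu(W)$. Define weights as follows:

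* $f(v)=1-1/k$ if $v\in W$ lies on a $k$-cycle of $\mu$;
* $f(v)=1$ if $v\in W$ lies on no cycle;
* $f(v)=0$ if $v\notin W$.

For pairs put $f(uv)=\max(f(u),f(v))$, and extend $f$ additively to sets. Then $f(W)$ is $w$ minus the number of cycles in $W$, so $f(W)\ge w/2$.

A *step* is a pair $e$ in the domain of $\mu$ that meets $W$. It is a *hit* if $e,\mu(e)\in G$. Suppose a dense injection has error set $W$ and agrees there with $\mu$. Applying density to $\{v:f(v)>t\}$ and integrating over $t\in[0,1]$ gives
$$f(\text{hits})\ge(1+\varepsilon)f(W).\tag{4}$$

Let $z=n^{1-\gamma}$, so that $zp\to0$ and $zp^2n\to0$. The arrows $e\to\mu(e)$ split the steps into paths and cycles, which use disjoint sets of pairs and so are independent. For one such orbit with $k$ steps, bound $\mathbb Ez^{f(\text{hits})}$ by
$$\sum_S z^{f(S)}\,\mathbb P(\text{all steps of }S\text{ are hits}),$$
where $S$ ranges over subsets of its steps.

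A run of $j$ consecutive hits that is not a whole cycle needs $j+1$ edges of $G$. So the sets other than a whole cycle contribute at most
$$\Bigl(1+\sum_{j\ge1}z^jp^{j+1}\Bigr)^k\le(1+2zp^2)^k.$$
For a whole cycle through $e$ there are two cases.

* If $\mu^k$ fixes both endpoints of $e$, then $k\ge2$ and $f\le1-1/k$ on the orbit. The contribution is at most $z^{k-1}p^k\le zp^2$.
* If $\mu^k$ exchanges the endpoints, they are antipodal on a cycle of $\mu$. There are at most $w$ such orbits, and each contributes at most $(zp)^k\le1$.

There are at most $wn$ steps, so $\mathbb Ez^{f(\text{hits})}\le2^we^{3zp^2wn}\le3^w$. By Markov's inequality, (4) has probability at most $3^wz^{-(1+\varepsilon)f(W)}$.

To specify $(W,\mu)$, choose $W$ in at most $(en^\gamma)^w$ ways. Mark the least vertex of each cycle, in at most $2^w$ ways. Then choose the images of the $f(W)$ unmarked vertices, which determine the rest. Since $(1-\gamma)(1+\varepsilon)-1\ge6\gamma$, the union bound is at most
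$$\sum_{w\ge1}(6en^\gamma)^wn^{-3\gamma w}\to0.$$

*Step 2: whp $|\hat C|\ge|C|-\eta(\varepsilon)n$, where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.*

For $c_0\le1$ this is trivial. For $c_0=\infty$, the 3-core of $H$ has $n-o(n)$ vertices (by [14] and monotonicity), and $\pi$ restricted to it is dense.

Otherwise let $U\subseteq C$ maximize $e_H(U)-(1+\varepsilon)|U|$. Comparing $U$ with its subsets shows that $\pi|_U$ is dense. Put $X=C\setminus U$, and take degrees in $H[C]$. Comparing $U$ with $C$ shows that $X$ meets at most $(1+\varepsilon)|X|$ edges of $H[C]$. Hence
$$\sum_{v\in X}(\deg v-2)+e_H(X,U)\le2\varepsilon n.$$
Call $v\in X$ *special* if it has degree at least three or a neighbour in $U$. The degrees of the special vertices sum to at most $6\varepsilon n$.

Suppose $v\in X$ is within distance $r$, in $H[C]$, of a vertex of degree at least three. Then $v$ is reached from a special vertex in at most $r$ steps through vertices of degree two. There are at most $6(r+1)\varepsilon n$ such $v$.

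The limiting fraction of core vertices with no vertex of degree at least three within distance $r$ tends to zero as $r\to\infty$. This follows from local convergence, because the core of a surviving supercritical tree branches almost surely. Taking $r=\lceil\varepsilon^{-1/2}\rceil$ proves the claim.

*Step 3: $|\hat C\setminus C|=o(n)$.*

Let $X'$ be the set of correctly matched vertices of $\hat C\setminus C$. A common edge meeting $X'$ has a wrongly matched endpoint, or lies in $P_1\cap P_2$, or lies in $H[C\cup X']$. Degrees are $O(d+\log n)$ whp and $\mathbb E|P_1\cap P_2|=O(d^2)$, so the first two kinds number $o(n)$. By (P), the third kind numbers at most $|X'|$. Density gives $\varepsilon|X'|=o(n)$.

Letting $\varepsilon\to0$ slowly with $n$ completes the proof. ∎

## 4. The rest of the matching is hidden

For a permutation $\rho$ fixing $C$ pointwise, let $\mathrm{cyc}(\rho)$ be its number of cycles outside $C$, including fixed points.

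**Lemma 7 (hiding lemma).** Let $H$ be any fixed graph on $[n]$, with 2-core $C$, and put $\Sigma_H=\sum_v\deg_H(v)^2$. Let $\pi$ be uniform, let $N\sim G(n,p)$ be independent of it, and observe $\pi|_C$ and $B=\pi(H\cup N)$. If $\pi'$ is a replica and $\rho=\pi'^{-1}\pi$, then
$$\log\mathbb E\,2^{\mathrm{cyc}(\rho)}\le4\bigl(n^2+n\Sigma_H/p\bigr)^{1/3}.$$

*Proof.* Condition on $\pi|_C$, and let $F$ be the set of edges of $H$ not contained in $C$. With respect to the law of $\pi(H[C])\cup G(n,p)$, the likelihood of $\pi$ is $p^{-|F|}\mathbf 1\{\pi(F)\subseteq B\}$. Lemma 4 gives
$$\bigl(\mathbb E2^{\mathrm{cyc}(\rho)}\bigr)^2\le\mathbb E_{\mathrm{unif}}\bigl[4^{\mathrm{cyc}(\rho)}p^{-|F\cap\rho(F)|}\bigr],\tag{5}$$
where on the right $\rho$ is uniform among permutations fixing $C$ pointwise.

Expose the values $\rho(v)$ in the order (P). Each edge of $F$ joins a unique vertex $v$ to its parent $v^-$. So the integrand in (5) is a product with one factor per step. The factor includes $4$ if the step closes a cycle, and includes $1/p$ if $\rho(vv^-)\in F$.

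Suppose $r_v$ images are available at $v$. One of them closes a cycle, and at most $\deg_H\rho(v^-)$ of them produce the factor $1/p$. Thus the conditional mean of the factor is at most $1+a_v/r_v$, where
$$a_v=4+4\deg_H\rho(v^-)/p,$$
and $a_v=4$ if $v$ has no parent. Since $a_v$ is known before the step, the integrand divided by $\prod_v(1+a_v/r_v)$ has mean at most one.

For every $\rho$, Cauchy–Schwarz gives
$$\sum_v a_v\le4n+\frac4p\sum_u\deg_H(u)\deg_H(\rho(u))\le4(n+\Sigma_H/p).$$
The $r_v$ are distinct positive integers, and $\log(1+x)\le3x^{1/3}$. By Hölder's inequality,
$$\sum_v\log(1+a_v/r_v)\le3\Bigl(\sum_va_v\Bigr)^{1/3}\Bigl(\sum_{r\le n}r^{-1/2}\Bigr)^{2/3}\le8\bigl(n^2+n\Sigma_H/p\bigr)^{1/3}.$$
This deterministic bound therefore also bounds the logarithm of the right side of (5). ∎

*Proof of Theorem 3.* Proposition 6 gives the lower bound.

For the upper bound, apply Lemma 7 with $N=P_2$, so that $B=G_2$ and $p\sim d/n$. The graph $P_1$ is independent of everything else and can be ignored. Since $\mathbb E\Sigma_H=O(n)$, Jensen's inequality gives $\mathbb E\,\mathrm{cyc}(\rho)=o(n)$.

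Let $p_{vw}=\mathbb P(\pi(v)=w\mid H,\pi|_C,B)$. Then $\mathbb E\sum_{v\notin C}\sum_wp_{vw}^2$ is the expected number of fixed points of $\rho$ outside $C$, so it is $o(n)$. By Cauchy–Schwarz, $\mathbb E\sum_{v\notin C}\max_wp_{vw}=o(n)$. So any estimator matches at most $\mathbb E|C|+o(n)$ vertices in expectation. ∎

## 5. Diverging degree: proof of Theorem 1

We use the following facts from [16]: $\varphi$ is increasing and strictly concave, with $\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi<1$. In particular, $q>0$ in (1) exactly when $\lim\Lambda>1$.

By (2) and the exchangeability of the vertices, it suffices to show that $\mathbb ER^2\to q^2$ and to find an estimator with $|\hat\sigma\cdot\sigma|/n\to q$.

### 5.1 An ideal model

Let $V_1,V_2$ be sets of size $n$ with $|V_1\cap V_2|/n\to\kappa\in[0,1]$. Put uniform labels $\sigma$ on $V=V_1\cup V_2$. Given the labels, let $A^1,A^2$ be independent graphs on $V_1,V_2$ with edge probabilities $p(1+\vartheta\sigma_u\sigma_v)$. Assume $np\to\infty$, $np=n^{o(1)}$ and $np\vartheta^2\to\lambda\in(0,\infty)$.

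The *Gibbs measure* on $\{\pm1\}^V$ is proportional to $e^{\mathcal E(x)}$, where
$$\mathcal E(x)=\vartheta\sum_{i=1,2}\ \sum_{uv\subseteq V_i}(A^i_{uv}-p)x_ux_v .$$
Let $R(x,y)=n^{-1}\sum_{v\in V_1}x_vy_v$, and let $q$ be given by (1) with $s_0=0$. Call a pair $(x,x')$ *$\varepsilon$-bad* if $|R(x,\sigma)|$ or $|R(x,x')|$ differs from $q$ by more than $\varepsilon$.

**Proposition 8.** For each $\varepsilon>0$ there is $\gamma=\gamma(\varepsilon,\kappa,\lambda)>0$ such that the following holds for large $n$, with probability at least $1-e^{-\gamma n}$. Two independent Gibbs samples form an $\varepsilon$-bad pair with probability at most $e^{-\gamma n}$. The same is true for posterior samples.

We need the exponential rate, so we include a proof. It combines universality as in [16] with the interpolation of El Alaoui and Krzakala [17].

*Proof.* In the exact log-likelihood, the coefficient of $x_ux_v$ is $\operatorname{artanh}\vartheta$ on an edge and $-\operatorname{artanh}\frac{p\vartheta}{1-p}$ on a non-edge. These differ from the coefficients in $\mathcal E$ by $O(|\vartheta|^3+p|\vartheta|)$ and $O(p^2|\vartheta|)$. Except with probability $e^{-n}$ there are $O(n^2p)$ edges, and then the posterior and the Gibbs measure agree within a factor $e^{o(n)}$. For posterior samples, $(x,\sigma)$ and $(x,x')$ have the same law. So, by Markov's inequality, it suffices to treat $R(x,\sigma)$ under the Gibbs measure.

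*Reduction to Gaussian couplings.* Condition on $\sigma$ and substitute $x_v\to\sigma_vx_v$. The energy becomes $\sum J^i_{uv}x_ux_v$ with independent couplings. The overlap $R(x,\sigma)$ becomes $m_1(x)$, where $m_i(x)=n^{-1}\sum_{v\in V_i}x_v$. For a nonempty set $\mathcal X$ of configurations, put
$$F(\mathcal X)=\log\Bigl(2^{-|V|}\sum_{x\in\mathcal X}e^{\mathcal E(x)}\Bigr).$$

Changing one edge changes $F$ by at most $|\vartheta|$. The edge-exposure martingale has total conditional variance $O(n^2p\vartheta^2)=O(n)$. By Freedman's inequality, a deviation $|F-\mathbb EF|>\eta n$ has exponentially small probability, for each fixed $\eta>0$.

Each coupling has mean and variance $(\lambda+o(1))/n$ and third absolute moment $o(1/n)$. The first three derivatives of $F$ in a coupling are bounded by absolute constants. So Lindeberg replacement of all couplings by $\mathcal N(\lambda/n,\lambda/n)$ variables changes $\mathbb EF(\mathcal X)$ by $o(n)$, uniformly in $\mathcal X$ and $\sigma$.

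*Interpolation.* Let $\psi(r)=\mathbb E\log\cosh(r+\sqrt rZ)-r/2$, so that $\psi'=\varphi/2$. On $[0,1]^2$ define
$$\Phi(a)=\kappa\psi(\lambda a_1+\lambda a_2)+(1-\kappa)\bigl(\psi(\lambda a_1)+\psi(\lambda a_2)\bigr)-\tfrac\lambda4(a_1^2+a_2^2).$$

Fix $a\in[-1,1]^2$. At time $t\in[0,1]$, use couplings $\mathcal N(t\lambda/n,t\lambda/n)$. For each $i$ and $v\in V_i$, add an independent field with law $\mathcal N((1-t)\lambda a_i,(1-t)\lambda|a_i|)$. Let $f(t)$ be the resulting value of $\mathbb EF(\mathcal X)/n$, and let $R_i$ be the overlap on $V_i$ of two Gibbs samples. Gaussian integration by parts gives
$$f'(t)=\lambda\sum_i\Bigl\{\mathbb E\Bigl\langle\frac{(m_i-a_i)^2}{2}-\frac{(R_i-|a_i|)^2}{4}\Bigr\rangle+\frac14-\frac{a_i^2}4-\frac{|a_i|}2\Bigr\}+O(1/n).$$

First take $\mathcal X=\{\pm1\}^V$ and $a\in[0,1]^2$. The Gibbs measure is then a posterior for Gaussian channels, so $m_i$ and $R_i$ have the same law. The term $\mathbb E\langle\cdot\rangle$ is therefore nonnegative. At $t=0$ the spins are independent, and evaluating $f(0)$ gives
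$$\mathbb EF(\{\pm1\}^V)/n\ge\max\Phi+\lambda/2-o(1).\tag{6}$$

Next take $\mathcal X=\{m=a\}$, so that the term $\mathbb E\langle\cdot\rangle$ is nonpositive. At $t=0$, drop the constraint and use that $\mathbb E\log\cosh(h+\sqrt rZ)$ is an increasing function of $|h|$. This gives, uniformly in $a$,
$$\mathbb EF(\{m=a\})/n\le\Phi(|a_1|,|a_2|)+\lambda/2+o(1).\tag{7}$$

*The maximizer.* We have $\partial_i\Phi\ge0$ at $a_i=0$ and $\partial_i\Phi<0$ at $a_i=1$. So every maximizer satisfies
$$a_i=\kappa\varphi(\lambda a_1+\lambda a_2)+(1-\kappa)\varphi(\lambda a_i),\qquad i=1,2.$$
If $\kappa>0$ and $a\ne0$, both coordinates solve $1=\alpha/y+(1-\kappa)\varphi(\lambda y)/y$ for the same $\alpha>0$. The right side is strictly decreasing, so $a_1=a_2$. If $\kappa=0$, then $\Phi$ is a sum of two identical functions of one variable.

Along the diagonal, $\Phi$ strictly increases up to $q$ and strictly decreases afterwards. So in both cases $(q,q)$ is the unique maximizer. Since $m$ takes at most $(n+1)^2$ values, (6), (7) and concentration prove the proposition. ∎

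**Lemma 9.** Let a graph $A$ on $[n]$ have edge probabilities $p(1+\vartheta\sigma_u\sigma_v)$, with $\vartheta\to0$ and $np\vartheta^2=O(1)$, and let $\delta_n\to0$. Whp,
$$\vartheta\sum_{u<v}(A_{uv}-p)(x_ux_v-y_uy_v)=o(n)$$
uniformly over $x,y\in\{-1,0,1\}^n$ that differ in at most $\delta_nn$ coordinates.

*Proof.* Given $\sigma$, the sum has at most $\delta_nn^2$ nonzero terms. They are independent and bounded by $2|\vartheta|$, with total mean and variance $O(\delta_nn)$. By Bernstein's inequality, the sum exceeds $\eta n$ in absolute value with probability $e^{-\omega(n)}$, for each fixed $\eta>0$. Take a union bound over the $9^n$ pairs. ∎

### 5.2 The case $c_0<\infty$

Here $s_0=0$. Split $P_i=N_i\cup S_i$ into independent parts, where both rates of $N_i$ equal $d^{1/4}$. Then $S_1,S_2$ have common parameters $p,\vartheta$ with
$$np=d-O(d^{1/4}),\qquad\vartheta=\theta\,(1+O(d^{-3/4})).$$
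Let $\tau=\sigma\circ\pi^{-1}$ be the labels of $G_2$, and put
$$\mathcal G=\bigl(H,\ \pi|_C,\ \pi(H\cup N_2)\bigr),\qquad Y=\bigl(\mathcal G,\ S_1,\ \pi(S_2)\bigr).$$
Together with the independent noise $N_1$, the observation $Y$ determines $(G_1,G_2)$.

Let $\mathbb P$ be the law of $(\sigma,\tau,Y)$. Given $(\mathcal G,\sigma,\tau)$, the graphs $S_1$ and $\pi(S_2)$ are independent block models with labels $\sigma$ and $\tau$. Define $\mathbb Q$ by changing only the law of $(\sigma,\tau)$ given $\mathcal G$, making it uniform on
$$\Omega=\{(x^1,x^2): x^2_{\pi(v)}=x^1_v\text{ for all }v\in C\}.$$
Given $\mathcal G$, the law $\mathbb Q$ is the ideal model with $|V_1\cap V_2|=|C|$.

**Claim.** $\mathrm{KL}(\mathbb P\|\mathbb Q)=o(n)$.

*Proof.* It suffices to compare the laws of $(\mathcal G,\sigma,\tau)$. Let $\mathbb P'$ be the law obtained by making $\sigma$ independent of $(H,\pi,N_2)$ while keeping $\tau=\sigma\circ\pi^{-1}$. All three laws give $\mathcal G$ the same distribution. By data processing,
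$$\mathrm{KL}(\mathbb P\|\mathbb P')\le I(\sigma;H)\le\sum_{u<v}I(\sigma_u\sigma_v;H_{uv})=O(nc|\theta|+d^2)=o(n).$$
Here each term is bounded by the difference of the two edge probabilities of $H$.

Let $\pi'$ be a replica given $\mathcal G$, and $\rho=\pi'^{-1}\pi$. Then
$$\mathbb E_{\mathbb P'}\Bigl[\frac{d\mathbb P'}{d\mathbb Q}\Bigm|\mathcal G\Bigr]=2^{n-|C|}\,\mathbb P'(\sigma\circ\pi^{-1}=\sigma\circ\pi'^{-1}\mid\mathcal G)=\mathbb E[2^{\mathrm{cyc}(\rho)}\mid\mathcal G].$$
Write $\mathrm{KL}(\mathbb P\|\mathbb Q)=\mathrm{KL}(\mathbb P\|\mathbb P')+\mathbb E_{\mathbb P}\log(d\mathbb P'/d\mathbb Q)$. Apply the Donsker–Varadhan inequality to the last term, conditionally on $\mathcal G$:
$$\mathrm{KL}(\mathbb P\|\mathbb Q)\le2\,\mathrm{KL}(\mathbb P\|\mathbb P')+\mathbb E\log\mathbb E[2^{\mathrm{cyc}(\rho)}\mid\mathcal G].$$
The last term is $o(n)$ by Lemma 7, Jensen's inequality and $\mathbb E\Sigma_H=O(n)$. ∎

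*Upper bound.* Restrict to a whp event on which $|C|/n\to\kappa$. Proposition 8 and Lemma 5 show that, under $\mathbb P$, a replica given $Y$ satisfies $|R|\to q$. Hence $\limsup\mathbb ER^2\le q^2$ for the weaker observation $(G_1,G_2)$.

*Lower bound.* Define $\hat\Omega$ like $\Omega$, with $\hat\pi$ from Proposition 6 in place of $\pi|_C$. Consider the Gibbs measure on $\hat\Omega$ with energy
$$\hat{\mathcal E}(x^1,x^2)=\theta\sum_i\sum_{u<v}\bigl((G_i)_{uv}-d/n\bigr)x^i_ux^i_v.$$
It depends only on $(G_1,G_2)$. Whp $|\hat{\mathcal E}-\mathcal E|=O(n|\theta|d^{1/4})=o(n)$, uniformly over all pairs of labelings.

The partial matchings $\hat\pi$ and $\pi|_C$ disagree at $o(n)$ vertices. Overwriting $x^2$ on a fixed set of $o(n)$ coordinates therefore maps $\hat\Omega$ into $\Omega$, and similarly in the other direction. These maps are at most $2^{o(n)}$-to-one. They change overlaps by $o(1)$, and energies by $o(n)$ by Lemma 9. So the two partition functions agree within a factor $e^{o(n)}$.

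By Lemma 5, the Gibbs conclusion of Proposition 8 holds whp under $\mathbb P$. Hence the new Gibbs measure gives mass at most $e^{-\gamma n+o(n)}$ to $2\varepsilon$-bad pairs. In particular, a sample $x^1$ is an estimator with $|x^1\cdot\sigma|/n\to q$.

Let $M=\langle x^1(x^1)^\top\rangle$. Both $\mathbb E\,\sigma^\top M\sigma$ and $\mathbb E\|M\|_F^2$ equal $(q^2+o(1))n^2$. Therefore
$$n^2\,\mathbb ER^2\ge2\,\mathbb E\,\sigma^\top M\sigma-\mathbb E\|M\|_F^2=(q^2+o(1))n^2.\tag{8}$$

### 5.3 The case $c_0=\infty$

The union $U=G_1\cup G_2'$ is one layer of the ideal model with disjoint $V_1,V_2$ and signal $(2-s_0)\lambda$. Its value of $q$ solves $q=\varphi((2-s_0)\lambda q)$, which is (1) with $\kappa=1$. The pair can be simulated from $U$, so Proposition 8 gives the upper bound.

For the lower bound, form $\hat U=G_1\cup\hat\pi^{-1}(G_2)$ on $\hat C$. By Proposition 6, $|\hat C|=n-o(n)$, and $\hat U$ differs from $U[\hat C]$ in $o(n)$ edges. By Lemma 9, the energy
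$$\theta\sum_{uv\subseteq\hat C}\bigl(\hat U_{uv}-(2-s)d/n\bigr)x_ux_v$$
is uniformly within $o(n)$ of the energy of $U$. So its Gibbs measure also gives exponentially small mass to bad pairs, and (8) follows as before. This proves Theorem 1. ∎

## 6. Bounded degree: impossibility

### 6.1 Proof of Theorem 2(b)

Here $c\le1$ and $d\theta^2\le1$. Let $W$ be the isomorphism class of the graph $H$ with its labels $\sigma$. Given $(\sigma,H,P_1)$, the law of $G_2$ depends only on $W$. So $I((\sigma,G_1);G_2)$ is at most the entropy of $W$. We show that this entropy is $o(n)$.

Fix $k$. The components with at most $k$ vertices are described by their counts, in $O_k(\log n)$ bits. Suppose $m$ vertices remain. Describe them by a plane spanning forest ($2m$ bits), their labels ($m$ bits), and $O(\log n)$ bits for each additional edge.

The additional edges number at most the cycles of $H$, whose expected number is at most
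$$\sum_{j\le n}\frac{c^j(1+\theta^j)}{2j}=O(\log n).$$
Also, $\mathbb Em/n$ tends to the probability that a Poisson$(c)$ tree has more than $k$ vertices. As $c\le1$, this probability tends to zero as $k\to\infty$. So the entropy is $o(n)$.

Let $\mathbb Q$ make $G_2$ independent of $(\sigma,G_1)$. We have shown that $\mathrm{KL}(\mathbb P\|\mathbb Q)=o(n)$. For independent uniform labelings, $\sigma\cdot\sigma'=rn$ has probability at most $e^{-n(r^2/2+r^4/12)}$. In (3), $G_1$ has $\bar\lambda\le1+O(1/n)$. Lemma 4 then gives
$$\mathbb Q(|R|\ge\varepsilon)^2\le O(n)\,e^{-n\varepsilon^4/12}.$$
Lemma 5 and (2) finish the proof. ∎

### 6.2 Proof of Theorem 2(c)

At fixed $d$, the comparison of Section 5 would only show that the overlap is small. To show that it vanishes, we use Lemma 7 inside a second moment computation.

We may assume $\theta\ne0$. Note that $|\theta|\le d^{-1/2}$. In this proof, $O(\cdot)$ hides absolute constants and $n$ is large in terms of the parameters.

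If $c\ge\log d$, then $1-\kappa=O(ce^{-c})\le d^{-1/5}$. So $(2-s)d\theta^2\le\Lambda/\kappa\le1$, and the known bound of Section 1.2 applies. From now on assume $c<\log d$, and put $\delta=d^{-1/4}\log d$.

*Side information.* Split $P_2=N\cup S$, where both rates of $N$ are $d^{3/4}$. In (3), both $P_1$ and $S$ have $\bar\lambda\le\lambda_*$, for some $\lambda_*=d\theta^2(1+O(\delta))$.

Split $H=H_0\cup H_1$, where $H_0$ has equal rates. The graph $H_1$ has rate $\omega=2c|\theta|+o(1)=O(\delta^2)$ on pairs with $\sigma_u\sigma_v=\operatorname{sgn}\theta$, and rate zero on the other pairs. Reveal
$$\mathcal G=\bigl(H_0,\ H_1,\ \pi|_C,\ \pi(H\cup N)\bigr),$$
and then $P_1$ and $\pi(S)$. These data determine $(G_1,G_2)$.

Given $\mathcal G$, the variables $\sigma$ and $\pi$ are independent. Let $K$ range over the components of $H_1$, and let $\rho=\pi'^{-1}\pi$ for a replica $\pi'$ given $\mathcal G$. Whp,
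$$|C|\le(\kappa+\delta)n,\qquad\mathbb E[2^{\mathrm{cyc}(\rho)}\mid\mathcal G]\le e^{O(\delta)n},\qquad\sum_{|K|\ge2}|K|^2=O(\delta^2)n.\tag{9}$$
The second bound follows from Lemma 7 and Markov's inequality, since $\Sigma_H\le3n\log^2d$ whp. The third holds because $H_1$ is dominated by $G(n,\omega/n)$, in which $n^{-1}\sum_K|K|(|K|-1)=\omega/(1-\omega)+o(1)$ [18]. Fix $\mathcal G$ satisfying (9).

Let $\nu$ be uniform on the labelings compatible with $H_1$. It has one independent fair sign per component. With $m=\sum_v\sigma_v$, the law of $\sigma$ given $\mathcal G$ has density proportional to $\exp(-\operatorname{sgn}(\theta)\,\omega m^2/4n)$ with respect to $\nu$. Since $\mathbb E_\nu m^2=O(n)$, Jensen's inequality bounds the normalizing constant below by a positive constant. So the density is at most $e^{o(n)}$ on *balanced* labelings, those with $|m|\le n^{2/3}$.

*The overlaps are sub-Gaussian.* Take $\sigma,\sigma'\sim\nu$ and $\pi,\pi'$ from their law given $\mathcal G$, all independent. The unnormalized overlaps of the labelings in the two graphs are
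$$X_1=\sum_v\sigma_v\sigma'_v,\qquad X_2=\sum_v\sigma_v\sigma'_{\rho(v)}.$$
Say that a random vector $X\in\mathbb R^2$ has *proxy* $v$ if $\mathbb Ee^{t\cdot X}\le e^{vn|t|^2/2}$ for all $t$. By Hölder's inequality, square roots of proxies add under sums.

Let $I$ be the set of isolated vertices of $H_1$. Write $X=X^\circ+X^\bullet$, where $X^\circ$ contains the terms with both indices in $I$.

Given $\rho$, the terms of $X^\circ$ are the edges of a multigraph of maximum degree two on independent fair signs. Each of its cycles comes from a cycle of $\rho$. Expand $e^{t\xi}=\cosh t\,(1+\xi\tanh t)$ for $\xi=\pm1$. Only unions of cycles have nonzero mean. So, with $u=|\tanh t_1\tanh t_2|\le\min(1,|t|^2/2)$,
$$\mathbb E[e^{t\cdot X^\circ}\mid\rho]\le(\cosh t_1\cosh t_2)^n(1+u)^{|C|+\mathrm{cyc}(\rho)}.$$
By Jensen's inequality and (9),
$$\mathbb E(1+u)^{\mathrm{cyc}(\rho)}\le\bigl(\mathbb E2^{\mathrm{cyc}(\rho)}\bigr)^{\log_2(1+u)}\le e^{O(\delta)n|t|^2}.$$
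Hence $X^\circ$ has proxy $1+\kappa+O(\delta)$.

Given $(\rho,\sigma')$, the variable $t\cdot X^\bullet$ is a linear combination of the component signs of $\sigma$. A component $K$ has coefficient at most $\sqrt2|t||K|$ in absolute value. A singleton $\{v\}$ has coefficient zero unless $\rho(v)\notin I$. By (9), $X^\bullet$ has proxy $O(\delta^2)$.

So $X$ has proxy $v_*=1+\kappa+O(\delta)$. Since $s\le\delta$ and $\delta=o(d^{-1/5})$, for $d\ge d_0$ we get
$$\lambda_*v_*\le\Lambda(1+O(\delta))<1.$$

*Conclusion.* Apply Lemma 4 conditionally on $\mathcal G$, with hidden variable $(\sigma,\pi)$ and observation $(P_1,\pi(S))$. Use (3) and the Chernoff bound $\mathbb P(X=y)\le e^{-|y|^2/(2v_*n)}$. For a replica given all the revealed data,
$$\mathbb P\bigl(|R|\ge\varepsilon,\ \sigma,\sigma'\text{ balanced}\mid\mathcal G\bigr)^2\le e^{o(n)}\sum_{\substack{y\in\{-n,\dots,n\}^2\\|y_1|\ge\varepsilon n}}\exp\Bigl(-\frac{|y|^2}{2n}\Bigl(\frac1{v_*}-\lambda_*\Bigr)\Bigr)\to0.$$
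Both labelings are marginally uniform, hence balanced whp. So $R\to0$, and (2) finishes the proof. ∎

## 7. Bounded degree: proof of Theorem 2(a)

If $(1-s)\kappa=0$, then $d\theta^2>1$ and $G_1$ suffices. So assume $c>1$ and $b:=d-c>0$. The hypothesis reads $\theta^2(c+b(1+\kappa))>1$. Choose $\delta\in(0,1/2)$ so that $b'=(1-2\delta)b$ satisfies
$$\theta^2\bigl(c+b'(1+\kappa)\bigr)>1.\tag{10}$$

We guess the labels of a few seed vertices and propagate each guess through the two graphs glued along the core. We then select a guess using held-out edges, as in [19]. We first assume that $\pi|_C$ is known.

**The glued graph.** Split $P_1=P_1'\cup P^{\rm rel}\cup P^{\rm test}$ into independent parts, carrying fractions $1-2\delta$, $\delta$, $\delta$ of its rates. The edges of $P^{\rm rel}$ and $P^{\rm test}$ with both ends in $C$ are called *relay* and *test* edges.

Let $\Gamma$ be built from $G_1$ and $G_2$ with the relay and test edges left out, by identifying $v$ with $\pi(v)$ for $v\in C$ and merging parallel edges.

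An observer who knows $\pi|_C$ can produce these objects. Mark each edge of $G_1$ independently as relay or test, with probability $\delta$ each. Act on the mark only if the edge lies in $C$ and its image is not in $G_2$. The two constructions can be coupled to differ in $O(1)$ pairs in expectation.

**The local limit.** The five graphs $H,P_1',P^{\rm rel},P^{\rm test},P_2$ converge jointly to a Poisson tree $T$ with five edge types. The labels are broadcast on $T$ with correlation $\theta$. The limit of $\Gamma$ has one copy of each core vertex and two copies of every other vertex.

This limit is a forest, even with the relay edges added. Indeed, each finite $H$-component becomes two disjoint trees, and each tree hanging from the core is duplicated at its point of attachment. Each private edge appears only once and is a bridge.

Condition on the root $o$ being in the core. For a core vertex $u$, let $D(u)$ and $D_T(u)$ be its distances from $o$ in $\Gamma$ and in $T$. A path in $\Gamma$ projects to a walk in $T$. So when $D(u)$ is finite, $D(u)-D_T(u)$ is even and nonnegative.

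We claim that
$$\mathbb E\sum_{u\text{ in the core}}\theta^{2D(u)}=\infty.\tag{11}$$
Consider descending paths in $T$ from $o$ that consist of $j$ edges of $P_1'\cup P_2$, separated by $j-1$ paths of $H$, possibly of length zero. Impose two requirements:

* the last vertex is in the core;
* whenever two consecutive private edges come from different graphs, the $H$-path between them starts in the core.

Every such path lifts to a path of the same length in $\Gamma$.

A vertex reached by a private edge starts an independent $H$-component. The expected number of $H$-paths of length $i$ from it is $c^i$. By Harris's inequality, at least $\kappa c^i$ of this expectation comes from the event that the vertex is in the core. So the left side of (11) is at least
$$\kappa b'\theta^2\sum_{j\ge1}\Bigl(b'\theta^2(1+\kappa)\sum_{i\ge0}(c\theta^2)^i\Bigr)^{j-1}.$$
This diverges by (10).

Each core vertex has a Poisson$(\delta b\kappa)$ number of relay edges to children. Each leads to an independent copy of $T$ with its root conditioned to be in the core. By (11), we can fix $\ell$ such that, with sums over core vertices,
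$$a:=\delta b\kappa\;\mathbb E\!\!\sum_{D(u)\le\ell}\!\!\theta^{D(u)+D_T(u)+2}\ \ge\ \beta:=\delta b\kappa\;\mathbb E\!\!\sum_{D(u)\le\ell}\!\!\theta^{2D(u)+2}\ >\ 1.$$
In particular, $a^2>\beta$.

**Propagation.** Let $J$ contain each vertex independently with probability $\varepsilon$. A *guess* is a vector $y\in\{\pm1\}^J$, extended by zero. A *block* is a path of length at most $\ell$ in $\Gamma$ followed by a relay edge. For $v\in C$, define
$$Y_k(v)=\sum\theta^{\text{length}}\,y(\text{endpoint}),$$
where the sum is over self-avoiding paths from $v$ made of $k$ blocks.

Take the correct guess $y=\sigma|_J$. In the local limit, put $m_k=\mathbb E\sigma_oY_k(o)$ and $v_k=\mathbb EY_k(o)^2$, so that $m_0=v_0=\varepsilon$.

Decompose according to the first block. Condition on the first blocks and on the labels of their endpoints $u'$. The sums $Y_{k-1}(u')$ in the subtrees beyond them are then independent, with means $\sigma_{u'}m_{k-1}$ and second moments $v_{k-1}$. Hence
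$$m_k=a\,m_{k-1},\qquad v_k\le\beta v_{k-1}+Km_{k-1}^2,$$
where $K<\infty$ is the second moment of the number of first blocks. It follows that
$$\frac{v_k}{m_k^2}\le\frac{(\beta/a^2)^k}{\varepsilon}+\frac K{a^2-\beta}.$$

Put $L=2+2K/(a^2-\beta)$, which does not depend on $\varepsilon$. Choose $k=k(\varepsilon)$ so that $v_k/m_k^2\le L/2$. For each guess define a *candidate* $x^y$: on $C$ it is $Y_k/(Lm_k)$ clipped to $[-1,1]$, and elsewhere it is zero.

Clipping changes a number $w$ by at most $w^2$. So for the correct guess,
$$\mathbb E\,\sigma_ox^y_o\ge\frac1L-\frac{v_k}{L^2m_k^2}\ge\frac1{2L}.$$
By local convergence, whp $x^y\cdot\sigma\ge\eta n$, where $\eta=\kappa/(3L)$ does not depend on $\varepsilon$.

**Selection.** Choose the candidate that maximizes the score
$$\theta\sum_{uv\subseteq C}\bigl(P^{\rm test}_{uv}-\delta b/n\bigr)x_ux_v.$$
Condition on everything except the test edges. This fixes the list of candidates. The score of $x$ is then a sum of independent bounded terms, with variance $O(n)$ and mean
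$$\delta b\theta^2(x\cdot\sigma)^2/(2n)+O(1).$$
By Bernstein's inequality, it deviates from its mean by more than $\delta b\theta^2\eta^2n/8$ with probability at most $2e^{-\gamma n}$, where $\gamma>0$ does not depend on $\varepsilon$.

Whp there are at most $2^{2\varepsilon n}$ candidates. Fix $\varepsilon<\min(1,\gamma/2)$. Then whp no score deviates that much, and the selected candidate satisfies $|x\cdot\sigma|\ge\eta n/2$. This remains true if the score is maximized only up to $o(n)$. Rounding the coordinates independently to signs with means $x_v$ achieves weak recovery.

**Removing the knowledge of $\pi|_C$.** Run the same procedure with $\hat\pi$ from Proposition 6, using the same marks and seeds. The two constructions differ at $o(n)$ vertices.

Balls of fixed radius in $G_1\cup G_2'$ have sizes with bounded second moments. So these vertices meet $o(n)$ edges and affect the radius-$k(\ell+1)$ neighbourhoods of only $o(n)$ vertices. Simultaneously for all guesses, each candidate changes in $o(n)$ coordinates and each score changes by $o(n)$. The conclusion is therefore unchanged, and Theorem 2(a) follows. ∎

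**Remark.** For $c>1$, the use of Harris's inequality above is strict at $i=1$: the expectation in question equals
$$c\,\mathbb P\bigl(\mathrm{Poisson}(cg)+\mathrm{Bernoulli}(g)\ge2\bigr)>c\kappa.$$
Hence, for fixed $d$ with $ds>1$ and $s<1$, (11) still holds when $\Lambda$ is slightly below $1$ and $\delta$ is small. Weak recovery is then possible, so Theorem 2(c) cannot hold without an error term.
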